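\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\diam}{diam}

\title{On Signal-Independent Error Moments for $1$-bit Sigma-Delta Quantization and the Lipshitz--Vanderkooy Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A dithered $1$-bit Sigma-Delta ($\Sigma\Delta$) scheme converts samples $(y_n)$ into bits $(q_n)$ by the recurrence
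\[
w_n=y_n-(h*\varepsilon)_n,\qquad q_n=\sign(w_n+x_n),\qquad \varepsilon_n=q_n-w_n,
\]
where $h$ is a feedback filter and $x$ is a random dither unknown to the receiver. For multi-bit quantizers, a suitable dither makes the mean and the covariance of the error independent of the signal. The same dither overloads a $1$-bit quantizer, and Lipshitz and Vanderkooy concluded in 2001 that $1$-bit schemes can never be entirely freed of distortion, limit cycles, instability and noise modulation.

In this paper, we determine which error statistics can be made independent of the signal. For every order and every amplitude $\mu<1$, we construct a stable scheme of the above form that has no distortion, no idle tones and no noise modulation in the passband, once the oversampling rate $\lambda$ is large enough. Its in-band error has exactly the covariance of shaped white noise, and with a suitable order it is of size $O(e^{-c(1-\mu)\lambda})$.

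For every $k$, a second, noncausal scheme makes all joint moments of the in-band error up to order $k$ independent of the signal. This cannot hold for all $k$ at once: under any $1$-bit scheme, the error laws of two distinct signals of finite energy are mutually singular.
\end{abstract}

\section{Introduction}
Whenever a signal is stored or transmitted digitally, its samples are replaced by values from a finite alphabet. In audio and in precision measurement, the nature of the resulting error matters as much as its size. An error whose mean depends on the signal is perceived as \emph{distortion}, a periodic component as an \emph{idle tone}, and a variance that follows the signal as \emph{noise modulation}. One would like the error to behave as a steady noise instead. This is also what the white noise model \cite{Bennett} assumes, on which much of converter design rests \cite{SchreierTemes}.

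The standard way of enforcing such behavior is to add a random \emph{dither} before quantizing. If the quantizer has enough levels, a sum of $k$ independent uniform variables, each one step wide, makes the first $k$ moments of the error independent of the input \cite{GrayStockham,WLVW}. The case $k=2$, triangular dither, removes all three artifacts, and it does so inside a noise-shaping feedback loop as well \cite{LWV}.

The situation is different for $1$-bit $\Sigma\Delta$ quantization \cite{Inose}, which uses only two levels and gains its accuracy from oversampling. Here triangular dither alone occupies the whole range in which the quantizer does not overload, and nothing is left for the signal and the feedback. On this basis, Lipshitz and Vanderkooy \cite{LV} argued that single-stage $1$-bit converters are ``in principle imperfectible''. Their conclusion bore directly on the Super Audio CD format and was contested at once \cite{Angus,ReefmanNuijten}. The overload argument is correct for the classical dithers, but it leaves open whether some other dither can succeed.

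Three lines of work are related to this problem. The first analyzes the error statistics rigorously, but for quantizers that have enough levels not to overload, or for loops of first order and their cascades \cite{ChouGray,Galton}. The second constructs stable $1$-bit schemes of every order \cite{DD}, even with exponential accuracy \cite{Gunturk,DGK}. These results bound the size of the error and say nothing about its dependence on the signal. The third studies dither in higher-order $1$-bit loops, largely by simulation \cite{Norsworthy,ReissSandler,Lokken}. It includes dither whose amplitude follows the input, and it finds that the artifacts can be reduced. We know of no stable higher-order $1$-bit scheme for which they have been proved to vanish.

In this paper, we construct such a scheme. It is an ordinary single loop with a sign quantizer and a finite feedback filter, and only the dither is new. One restriction is unavoidable: since $q_n^2=1$, the error power summed over all frequencies must depend on the signal. We show that this dependence can be kept entirely out of the passband. We then prove that any finite number of in-band moments can be made independent of the signal, while the full distribution cannot.

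Section~2 fixes the setting and states the main result. Section~3 proves the negative statements. Section~4 contains the constructions, first for the mean, then for the covariance, and finally for moments of arbitrary order.

\section{Background and Main Result}
We first recall the reconstruction model and then describe dithered schemes.

\subsection{Oversampled $1$-bit quantization}
We write $\hat f(\omega)=\int f(t)e^{-2\pi i\omega t}dt$ for functions and $\hat a(\theta)=\sum_n a_ne^{-2\pi in\theta}$ for sequences. Sequences are indexed by $\Z$, and causal finite sequences are identified with polynomials in $z$. The unit impulse at $j$ is $\delta_j$, and $\Delta$ is convolution with $1-z$.

Fix $0<\mu<1$. A \emph{signal} is a real function $f$ with $\|f\|_\infty\le\mu$ and spectrum in $[-\frac12,\frac12]$. Its samples are $y_n=f(n/\lambda)$, where $\lambda\ge3$. A \emph{passband kernel} is a real Schwartz function $\varphi$ with $\hat\varphi$ supported in $[-1,1]$. The receiver applies
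\[
T_\varphi a(t)=\frac1\lambda\sum_{n\in\Z}a_n\,\varphi\Big(t-\frac n\lambda\Big)
\]
to the bits. If $\hat\varphi=1$ on $[-\frac12,\frac12]$, then $T_\varphi y=f$, and $T_\varphi(q-y)$ is the reconstruction error.

Fix an even real Schwartz function $\Psi$ with $\hat\Psi=1$ on $[-1,1]$ and $\hat\Psi=0$ outside $[-2,2]$, and let $\psi_n=\lambda^{-1}\Psi(n/\lambda)$. Then $\hat\psi=1$ on $[-1/\lambda,1/\lambda]$. Hence, for every bounded sequence $a$ and every passband kernel,
\begin{equation}\label{eq:psi}
T_\varphi(\psi*a)=T_\varphi a.
\end{equation}
Writing an $r$-th difference as an integral of the $r$-th derivative, as in \cite{DD}, and applying Bernstein's inequality in $L^1$, we obtain
\begin{equation}\label{eq:bern}
\|T_\varphi(\Delta^ra)\|_\infty\le\Big(\frac{2\pi}\lambda\Big)^r\|\varphi\|_1\|a\|_\infty,
\qquad
\|\Delta^r\psi\|_1\le\Big(\frac{4\pi}\lambda\Big)^r\|\Psi\|_1.
\end{equation}

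\begin{definition}
A \emph{randomized $1$-bit scheme} assigns to each $y\in[-\mu,\mu]^\Z$ a random sequence $q\in\{-1,1\}^\Z$. It is
\begin{itemize}
\item[i)] \emph{free of distortion} if $\E q_n=y_n$ for all $y$ and $n$;
\item[ii)] \emph{free of idle tones} if there is a constant $C$ such that $\E|\sum_na_n(q_n-y_n)|^2\le C\sum_n|a_n|^2$ for all $y$ and all finitely supported complex sequences $a$;
\item[iii)] \emph{$k$-transparent} at rate $\lambda$ if the joint moments of order at most $k$ of the variables $T_\varphi(q-y)(t)$, over all passband kernels $\varphi$ and all $t\in\R$, do not depend on $y$.
\end{itemize}
\end{definition}

Property ii) bounds the expected periodogram of the error uniformly in the frequency and the window, so it excludes spectral lines. A $2$-transparent scheme has no noise modulation in the passband. Note that the inputs need not be samples of a bandlimited function.

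\subsection{Dithered $\Sigma\Delta$ schemes}
Let $h$ be a finite filter with $h_j=0$ for $j\le0$. Given a dither $x$ and initial values $(\varepsilon_n)_{n<0}$, a \emph{dithered $\Sigma\Delta$ scheme} computes, for $n\ge0$,
\begin{equation}\label{eq:scheme}
w_n=y_n-(h*\varepsilon)_n,\qquad q_n=\sign(w_n+x_n),\qquad\varepsilon_n=q_n-w_n,
\end{equation}
with $\sign(0)=1$. With $N=\delta_0-h$, this gives $q_n-y_n=(N*\varepsilon)_n$ for $n\ge0$. The scheme has \emph{order} $r$ if $N=\Delta^rg$ for a finite filter $g$. It is \emph{stable} if $\varepsilon$ is bounded by a constant that depends neither on $y$ nor on the realization of the dither.

Since the kernels have unbounded support, the starting time leaves a transient in the output. As usual, statistical properties therefore refer to the \emph{steady state}: the weak limit of the law of $q$ as the starting time tends to $-\infty$, taken along one fixed ultrafilter for all inputs. The choice of the ultrafilter will not matter.

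Stability will follow from the classical $\ell^1$ criterion \cite{Anastassiou,SchreierSnelgrove}, in the following form.

\begin{prop}\label{prop:l1}
Let $v=x-\varepsilon$, and suppose that $|v_n|\le1$ for $n<0$. If
\[
\|h\|_1+|y_n|+|(N*x)_n|<2\qquad\text{for all }n\ge0,
\]
then $v_n\in[-1,1)$ for all $n\ge0$.
\end{prop}
\begin{proof}
The quantizer input is $a_n=w_n+x_n=y_n+(N*x)_n+(h*v)_n$. By induction $|a_n|<2$, so $v_n=a_n-\sign(a_n)\in[-1,1)$.
\end{proof}

The criterion restricts $N*x$ rather than $x$. A dither may thus be much wider than the quantizer step, as long as it varies slowly. This is how our scheme avoids the overload found in \cite{LV}. Our main result is the following; Theorems~\ref{thm:two} and~\ref{thm:k} give precise versions of its first two parts.

\begin{theorem}\label{thm:main}
Let $0<\mu<1$.
\begin{itemize}
\item[a)] For every $r\ge1$ and all sufficiently large $\lambda$, there is a stable and causal dithered $\Sigma\Delta$ scheme of order $r$ that is free of distortion, free of idle tones and $2$-transparent. With a suitable $r=r(\lambda)$, its error is $O(e^{-c(1-\mu)\lambda})$ for every realization, where $c>0$ is absolute.
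\item[b)] For every $k\ge1$, every $r>k(k+1)$ and all sufficiently large $\lambda$, there is a $k$-transparent randomized $1$-bit scheme with error $O(\lambda^{-r})$ for every realization.
\item[c)] For every $\lambda\ge3$ there is a $k$ such that no randomized $1$-bit scheme is $k$-transparent.
\end{itemize}
\end{theorem}

Exponential decay in $\lambda$ is the best possible even without any statistical requirement \cite{Gunturk,KW}. We do not try to optimize $c$.

\section{Limits of signal independence}
We begin with two obstructions. The first is well known. If a scheme is free of distortion, then
\[
\E(q_n-y_n)^2=1-y_n^2,
\]
so the restriction to a passband cannot be dropped from the definition of transparency.

The second obstruction shows that the restriction to finitely many moments cannot be dropped either. It rests on the fact that a finitely valued sequence with a spectral gap is periodic, which goes back to Szeg\H o and Helson \cite{Szego,Helson}. The proof below includes the short argument for this fact.

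\begin{prop}\label{prop:sing}
Let $\varphi$ be a passband kernel with $\hat\varphi=1$ on $[-\frac12,\frac12]$, and let $f\ne f'$ be signals in $L^2(\R)$. Then $T_\varphi q-f\ne T_\varphi q'-f'$ for all $q,q'\in\{-1,1\}^\Z$. In particular, under any randomized scheme the two error laws are mutually singular.
\end{prop}
\begin{proof}
Suppose that $T_\varphi a=f-f'$ with $a=q-q'\in\{-2,0,2\}^\Z$. By continuity, $\hat\varphi$ has no zeros on some open interval $J\subset(\frac12,1)$. Choose a smooth function $\hat\chi$ with compact support in $J$ that equals $1$ on a subinterval, and define $\kappa$ by $\hat\kappa=\hat\chi/\hat\varphi$. Then
\[
T_\chi a=\kappa*T_\varphi a=\kappa*(f-f')=0.
\]
Evaluating at the points $n/\lambda$ gives $b*a=a$, where $b_n=(\delta_0)_n-\lambda^{-1}\chi(n/\lambda)$. As a function of $z=e^{-2\pi i\theta}$, the transform $\hat b$ is smooth and supported in a proper closed arc $\Gamma$ of the unit circle.

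By Runge's theorem, there is a polynomial $P$ with $P(0)=1$ that is as small as we please on a fixed neighborhood of $\Gamma$. By Cauchy's estimate, $P\hat b$ is then small in $C^1$, so we can arrange $\|P*b\|_1\le\frac14$. It follows that $\|P*a\|_\infty=\|P*b*a\|_\infty\le\frac12$. Since the possible values of $a_n$ are at distance at least $2$, each $a_n$ is a fixed function of the preceding $\deg P$ entries. A two-sided orbit of a map on a finite set is periodic. Hence $a$ is periodic, and so is $f-f'=T_\varphi a$. As this function is in $L^2$, it vanishes, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,c)]
Fix $\varphi,f,f'$ as above, and suppose that a $k$-transparent scheme exists for every $k$. The set $\{-1,1\}^\Z$ is compact, so along a subsequence the laws of the bits for $f$ and for $f'$ both converge weakly. Each $T_\varphi q(t)$ is a continuous function of $q$. Under the limit laws, the two errors are therefore bounded continuous processes with the same joint moments of all orders. They have the same law, contrary to Proposition~\ref{prop:sing}.
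\end{proof}

\section{Schemes with signal-independent error moments}
The construction has four parts. We first design a filter of high order that acts as a first-order loop over short times. We then use a slowly varying dither to remove the conditional mean of the error. A second, bandlimited dither allows us to correct the covariance. The last part treats higher moments.

\subsection{Setup and choice of the filter}
We modify G\"unt\"urk's sparse filters \cite{Gunturk} by replacing the unit delay with a delayed moving average.

\begin{lemma}\label{lem:filter}
For all integers $M,r\ge1$ there is a finite filter $G$ with $G_0=1$ and $G_j=0$ for $0<j<2M$ and for $j<0$, such that $N=\Delta G$ satisfies
\[
\|N-(\delta_0-\delta_1)\|_1\le\frac{16}M,\qquad N=\Delta^rg,\qquad\|g\|_1\le(3Mr)^r.
\]
\end{lemma}
\begin{proof}
For $r=1$ take $G=\delta_0$. Otherwise let $m=r-1$ and $n_j=j^2+1$ for $0\le j<m$, and set
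\[
F(X)=1-\sum_{j=0}^{m-1}c_jX^{n_j},\qquad c_j=\prod_{i\ne j}\frac{n_i}{n_i-n_j}.
\]
By Lagrange interpolation, $\sum_jc_jp(n_j)=p(0)$ whenever $\deg p<m$. Applying this to $1,t,\dots,t^{m-1}$ and to $t^m-\prod_j(t-n_j)$ gives $F(e^{-u})=u^m\prod_jn_j/m!+O(u^{m+1})$. Hence $F=(1-X)^mF_0$ with $F_0(1)=\prod_jn_j/m!$.

The coefficients of $F$ change sign at most $m$ times. As in the proof of Descartes' rule, each exact division by $1-X$ removes at least one sign change. So $F_0$ has nonnegative coefficients. With $\alpha=\prod_{i\ge1}(1+i^{-2})=\sinh(\pi)/\pi<3.7$, we get $\|F_0\|_1=F_0(1)\le\alpha\,m!$.

Next, $|c_0|\le\alpha$, and for $j\ge1$,
\[
|c_j|\le\frac\alpha{j^2}\prod_{1\le i<m,\ i\ne j}\frac{i^2}{|i^2-j^2|}
=\frac\alpha{j^2}\cdot\frac{2\,((m-1)!)^2}{(m-1-j)!\,(m-1+j)!}\le\frac{2\alpha}{j^2}.
\]
Thus $\sum_j|c_j|\le\alpha(1+\pi^2/3)<16$.

Let $b(z)=\frac1{2M}\sum_{i=2M}^{4M-1}z^i$ and $G=F(b(z))$. The support condition holds because $n_j\ge1$. Since $\|b\|_1=1$ and $\|(1-z)b\|_1=1/M$, we have $\|(1-z)(G-1)\|_1\le16/M$. Finally, $1-b=(1-z)b_0$, where $b_0$ has nonnegative coefficients and $b_0(1)=b'(1)<3M$. Therefore $g=b_0^mF_0(b)$ satisfies $\|g\|_1\le\alpha(3M)^mm!\le(3Mr)^r$.
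\end{proof}

Until the end of Section~4.3 we fix
\[
M=\Big\lceil\frac{100}{1-\mu}\Big\rceil,\qquad K=2M^2,
\]
and use $h=\delta_0-N$ with $N$ from Lemma~\ref{lem:filter}. We write $\langle t\rangle$ for the element of $[-1,1)$ that is congruent to $t$ modulo $2$.

\subsection{Removing distortion and idle tones}
A dither that is uniform modulo the quantizer step makes the rounding error uniform \cite{Schuchman}. We obtain this property from a dither with small increments. Let $U_0,U_1,\dots$ be independent and uniform on $[-1,1]$. Let $\Lambda$ be the trapezoid that equals $1$ on $[-\frac12,\frac12]$, vanishes outside $(-1,1)$, and is linear in between. Set
\[
d_n=\sum_{j\ge0}U_j\,\Lambda\Big(\frac nM-j\Big)\quad(n\ge0),\qquad d_n=U_0\quad(n<0).
\]
At each time one of the $U_j$ has coefficient $1$, and at most one other coefficient is nonzero. We have $|d_n|\le2$ and $|\Delta d_n|\le2/M$, so
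\begin{equation}\label{eq:Nd}
\|N*d\|_\infty\le\frac2M+2\cdot\frac{16}M=\frac{34}M.
\end{equation}

\begin{lemma}\label{lem:mean}
Let $s$ be a bounded random sequence, independent of $(U_j)$, with $\|N*s\|_\infty\le24/M$. Run \eqref{eq:scheme} with $x=s+d$ and with $\varepsilon_n=s_n$ for $n<0$. Let $\eta=\varepsilon-s$, and let $\F_n$ be generated by the whole sequence $s$ and by the $U_j$ with $j<n/M+1$. Then for all $n\ge0$:
\begin{itemize}
\item[i)] $\eta_n$ is $\F_n$-measurable and $|\eta_n|\le3$;
\item[ii)] $\eta_n=d_n-\langle s_n+d_n-\theta_n\rangle$, where $\theta_n$ is an $\F_{n-2M}$-measurable function of $y_0,\dots,y_n$ and $(\varepsilon_m)_{m<n}$;
\item[iii)] conditionally on $\F_{n-2M}$, the variable $\langle s_n+d_n-\theta_n\rangle$ is uniform on $[-1,1)$, and
\[
\E[\eta_n\mid\F_{n-2M}]=0.
\]
\end{itemize}
\end{lemma}
\begin{proof}
For $n<0$ we have $v_n=x_n-\varepsilon_n=U_0$. By \eqref{eq:Nd},
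\[
\|h\|_1+\mu+\|N*x\|_\infty\le1+\mu+\frac{16+34+24}M<2.
\]
Proposition~\ref{prop:l1} gives $v_n\in[-1,1)$ for $n\ge0$. Since $\eta_n=d_n-v_n$, we get $|\eta_n|\le3$. Measurability holds because $d_0,\dots,d_n$ involve only the $U_j$ with $j<n/M+1$.

Summing $\Delta(G*\varepsilon)=q-y$ from $0$ to $n$ and using $q_m\equiv1\pmod 2$, we find $\varepsilon_n\equiv\theta_n\pmod2$ with
\[
\theta_n=(G*\varepsilon)_{-1}+\sum_{m=0}^n(1-y_m)-\sum_{j\ge2M}G_j\varepsilon_{n-j}.
\]
This variable is $\F_{n-2M}$-measurable. As $v_n\in[-1,1)$, we conclude that $v_n=\langle s_n+d_n-\theta_n\rangle$, which is ii).

The variable $d_n$ involves only the $U_j$ with $j>n/M-1$, so it is independent of $\F_{n-2M}$. It has mean zero, and it is uniform modulo $2$ because one $U_j$ has coefficient $1$. This proves iii).
\end{proof}

Since $\eta_n=0$ for $n<0$, the covariances $C_{nm}=\E\,\eta_n\eta_m$ satisfy
\begin{equation}\label{eq:C}
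|C_{nm}|\le9,\qquad C_{nm}=0\quad\text{if }|n-m|\ge2M\text{ or }\min(n,m)<0.
\end{equation}

\begin{remark}\label{rem:simple}
For $s=0$ we have $q-y=N*\eta$. Hence the dither $d$ alone, which does not depend on the input, already gives a stable scheme of any order that is free of distortion and of idle tones.
\end{remark}

\subsection{Removing noise modulation}
The banded matrix $C$ still depends on the input. Let $(\zeta_n)_{n\in\Z}$ be independent fair signs, independent of $(U_j)$. The white sequence $K\zeta$ is far too large to serve as a dither. Its low-pass part $K\psi*\zeta$ is admissible, however, and by \eqref{eq:psi} the receiver cannot tell the two apart. A small term correlated with $\zeta$ then changes the in-band covariance by an amount of order one. This is enough to cancel $C$.

\begin{theorem}\label{thm:two}
Let $r\ge1$ and $\lambda$ satisfy
\begin{equation}\label{eq:hyp}
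\Big(\frac{12\pi Mr}\lambda\Big)^r\|\Psi\|_1\le M^{-3}.
\end{equation}
There are numbers $A_{nm}$, with row $n$ depending only on $y_0,\dots,y_n$, such that the scheme of Lemma~\ref{lem:mean} with
\[
s=K\psi*\zeta+A\zeta
\]
is stable, and $\gamma=K\zeta+A\zeta+\eta$ satisfies
\begin{equation}\label{eq:white}
|\gamma_n|\le K+4,\qquad\E\gamma_n=0,\qquad\E\gamma_n\gamma_m=K^2\,\mathbf 1_{n=m}\qquad(n,m\in\Z).
\end{equation}
Its steady state is free of distortion and of idle tones, and it is $2$-transparent. For every passband kernel, the error $\mathcal E=T_\varphi(q-y)$ satisfies
\begin{align}
\E\,\mathcal E(t)\mathcal E(t')&=\frac{K^2}\lambda\int_\R|\hat N(\omega/\lambda)|^2|\hat\varphi(\omega)|^2e^{2\pi i\omega(t-t')}d\omega,\label{eq:cov}\\
\|\mathcal E\|_\infty&\le(K+4)\Big(\frac{6\pi Mr}\lambda\Big)^r\|\varphi\|_1.\label{eq:sup}
\end{align}
\end{theorem}

\begin{proof}
\textbf{Step 1: admissible matrices.}
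Put $B=2M$ and $I_n=\{m\ge0:\ n-B<m\le n\}$. Call $A$ admissible if $|A_{nm}|\le10/K$ for $m\in I_n$ and $A_{nm}=0$ otherwise. Then $\|A\zeta\|_\infty\le10/M$, so $\|N*(A\zeta)\|_\infty\le22/M$. By Lemma~\ref{lem:filter}, \eqref{eq:bern} and \eqref{eq:hyp},
\[
K\|N*\psi\|_1\le K(3Mr)^r(4\pi/\lambda)^r\|\Psi\|_1\le2/M.
\]
Thus Lemma~\ref{lem:mean} applies to every admissible $A$. Its proof is unchanged if all of $\zeta$ is included in each $\F_n$, and we do so. The scheme is stable, the first two assertions of \eqref{eq:white} hold, and $\E\,\eta_n\zeta_m=0$ for all $n,m$. The remaining assertion is therefore
\begin{equation}\label{eq:chol}
(KI+A)(KI+A)^T+C=K^2I.
\end{equation}
This is a Cholesky factorization, except that $C$ itself depends on $A$.

\smallskip
\textbf{Step 2: solving row by row.}
By symmetry, it suffices to consider the entries $(n,m)$ with $m\le n$. Those with $m\notin I_n$ hold automatically, by \eqref{eq:C} and the band structure of $A$. Suppose that the rows before $n$ have been chosen, and write $a=(A_{nm})_{m\in I_n}$. The remaining equations in row $n$ read $a=\Phi(a)$, where
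\[
\Phi(a)_m=-\frac1K\Big(C_{nm}(a)+\sum_la_lA_{ml}\Big)\quad(m<n),\qquad
\Phi(a)_n=-\frac1{2K}\Big(C_{nn}(a)+\sum_la_l^2\Big).
\]
The map $\Phi$ depends neither on later rows nor on later inputs. It preserves the cube $\|a\|_\infty\le10/K$, since $9+100B/K^2\le10$.

Let $a,a'$ lie in this cube, and let $\beta=\|a-a'\|_\infty$. Replacing $a$ by $a'$ leaves $\theta_n$ and all $\eta_m$ with $m<n$ unchanged. It changes $s_n$ by a function of $\zeta$ of modulus at most $B\beta$. If $V$ is uniform on $[-1,1)$ and $|t|\le2$, then
\[
\E|\langle V+t\rangle-V|=|t|(2-|t|)\le2|t|.
\]
By Lemma~\ref{lem:mean}\,ii) and iii), $\eta_n$ thus changes by at most $2B\beta$ in $L^1$. Hence $C_{nm}$ changes by at most $6B\beta$ for $m<n$, and $C_{nn}$ by at most $12B\beta$. Altogether,
\[
\|\Phi(a)-\Phi(a')\|_\infty\le\frac{6B+10B/K}K\,\beta\le\frac7M\,\beta.
\]
So $\Phi$ has a unique fixed point, which we take as row $n$. This proves \eqref{eq:chol} and \eqref{eq:white}.

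\smallskip
\textbf{Step 3: the steady state.}
Since $\varepsilon=s+\eta$, from the starting time on we have
\begin{equation}\label{eq:dec}
q-y=N*\gamma+K\,N*(\psi-\delta_0)*\zeta.
\end{equation}
Set $q_n=1$ before the starting time. The triple $(q,\gamma,\zeta)$ takes values in a compact product space. Both \eqref{eq:white} and \eqref{eq:dec} are preserved under weak limits, the latter because $\psi\in\ell^1$. So in the steady state \eqref{eq:dec} holds on all of $\Z$.

Taking expectations gives $\E q=y$. Both $\gamma$ and $K\zeta$ are orthogonal sequences with variance $K^2$, so
\[
\Big\|\sum_na_n(q_n-y_n)\Big\|_{L^2}\le K\|N\|_1(2+\|\psi\|_1)\,\|a\|_2,
\]
and there are no idle tones. By \eqref{eq:psi}, $T_\varphi$ annihilates the last term of \eqref{eq:dec}, and $\mathcal E=T_\varphi(N*\gamma)$. Now \eqref{eq:white} gives $2$-transparency, and \eqref{eq:bern} gives \eqref{eq:sup}.

Finally, $\mathcal E=T_\phi\gamma$ with $\hat\phi(\omega)=\hat N(\omega/\lambda)\hat\varphi(\omega)$. The function $u\mapsto\phi(t-u)\phi(t'-u)$ has spectrum in $[-2,2]$. Since $\lambda\ge3$, Poisson summation gives
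\[
\E\,\mathcal E(t)\mathcal E(t')=\frac{K^2}{\lambda^2}\sum_n\phi\Big(t-\frac n\lambda\Big)\phi\Big(t'-\frac n\lambda\Big)=\frac{K^2}\lambda\int_\R\phi(t-u)\phi(t'-u)\,du,
\]
which is \eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,a)]
For fixed $r$, condition \eqref{eq:hyp} holds for large $\lambda$. The scheme is causal: the two-sided filter $\psi$ acts only on its internal randomness, and $q_n$ uses no input after $y_n$. For $r=\lfloor\lambda/(12e\pi M)\rfloor$, condition \eqref{eq:hyp} holds as soon as $e^{-r}\|\Psi\|_1\le M^{-3}$. Then \eqref{eq:sup} is at most $(K+4)\|\varphi\|_1(2e)^{-r}$, and $M\le101/(1-\mu)$ gives the stated decay.
\end{proof}

\begin{remark}
For fixed $r$, formula \eqref{eq:cov} shows that the mean square error is asymptotic to $K^2\hat g(0)^2\|\varphi^{(r)}\|_2^2\,\lambda^{-2r-1}$. This is the law predicted by the white noise model, and here it holds for every input and at every time.
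\end{remark}

\subsection{Moments of arbitrary order}
The argument above used that $\eta$ is uncorrelated with $\zeta$, which is not enough for higher moments. We therefore pass to a cascade whose error cumulants are local polynomials in the input, and we cancel these cumulants. Throughout this section $k$ is fixed, $\mathbf n=(n_1,\dots,n_j)$ is a tuple of length $1\le j\le k$, and $\cum_X(\mathbf n)$ is the joint cumulant of $X_{n_1},\dots,X_{n_j}$.

\begin{definition}
A \emph{local channel} assigns to each sequence $w$ in a box $[-a,a]^\Z$ a random sequence $X$, such that the following holds with constants $C,L$ independent of $w$. One has $\|X\|_\infty\le C$. Each $\cum_X(\mathbf n)$ is a polynomial of degree at most $j$ in $(w_m)_{|m-n_1|\le L}$ with coefficients bounded by $C$, and it vanishes if $\diam\mathbf n>L$.
\end{definition}

The definition extends in the obvious way to inputs that consist of two sequences.

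\begin{lemma}\label{lem:expand}
Feed a random input $w$ into a local channel that uses independent randomness. Then $\cum_X(\mathbf n)$ is a sum of boundedly many terms
\[
c\prod_{i=1}^l\cum_w(\mathbf m_i),\qquad l\ge0.
\]
Here the coefficients $c$ are bounded, the lengths of the $\mathbf m_i$ add up to at most $j$, each index in $\mathbf m_i$ is within distance $L$ of an index in $\mathbf n$, and
\begin{equation}\label{eq:conn}
\diam\mathbf n\le2kL+\sum_i\diam\mathbf m_i.
\end{equation}
The expansion does not depend on the law of $w$. In particular, a composition of local channels is a local channel.
\end{lemma}
\begin{proof}
By the law of total cumulance \cite{Brillinger}, $\cum_X(\mathbf n)$ is the sum, over all partitions of $\mathbf n$, of the joint cumulant of the conditional cumulants of the blocks given $w$. These conditional cumulants are local polynomials in $w$, of total degree at most $j$. Expand them into monomials. By the Leonov--Shiryaev formula \cite{LS}, a joint cumulant of monomials is the sum of the products of cumulants over those partitions of their factors that connect all the monomials. A constant monomial contributes only if there is a single block. Each block, together with its monomial, has diameter at most $2L$, so connectedness gives \eqref{eq:conn}. The last assertion follows by inserting the cumulants of the first channel.
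\end{proof}

\begin{lemma}\label{lem:cascade}
For every $r\ge1$ and $\mu'<1$, one can assign to each $w\in[-\mu',\mu']^\Z$ random sequences $q\in\{-1,1\}^\Z$ and $\eta$ such that $q-w=\Delta^r\eta$ and $w\mapsto\eta$ is a local channel.
\end{lemma}
\begin{proof}
\textbf{Step 1: rounding block sums.}
Let $B$ be even, and let $(W_l)_{l\in\Z}$ satisfy $|W_l|+2k+2\le B$. Define $Y$ by $Y_0=0$ and $Y_l-Y_{l-1}=W_l$. Let $D_l$ be independent sums of $k$ independent uniform variables on $[-1,1]$. Let $Z_l$ be the even integer nearest to $Y_l+D_l$, and put $E_l=Z_l-Y_l$.

The $E_l$ are independent and bounded by $k+1$. By the basic theorem of nonsubtractive dither \cite{GrayStockham,WLVW}, their moments up to order $k$ are those of a sum of $k+1$ uniform variables on $[-1,1]$, whatever $Y_l$ is. Given $E$, choose signs $\sigma_{l,0},\dots,\sigma_{l,B-1}$, independently for different $l$, uniformly among those with
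\[
\sum_i\sigma_{l,i}=Z_l-Z_{l-1}=W_l+E_l-E_{l-1}.
\]
A conditional moment of order $m$ of these signs is a polynomial of degree at most $m$ in their sum. Averaging over $E$, every joint moment of $(\sigma,E)$ of order $m\le k$ is a polynomial of degree at most $m$ in the $W_l$ of the blocks involved. Moreover, groups of variables whose block indices are at distance at least $2$ are independent.

\smallskip
\textbf{Step 2: gaining one order at a time.}
Choose an integer $R\ge r$ with $\mu'R<R-r+1$. Stage $j$, for $1\le j<r$, assigns the bits at the positions $n\equiv j\pmod R$. Stage $0$ assigns all other bits. Unassigned bits count as zero. Before stage $j$, the difference $q-w$ will have the form $\Delta^je$, where $e$ has a deterministic bound $e_{\max}$. Initially $e=-w$.

Each stage uses blocks $[lT,(l+1)T)$ and a pattern $P=(1-z)^jp$ with nonzero coefficients $\pm1$. The supports of $B$ translates $z^{t_{l,i}}P$ will tile the positions of the stage in block $l$. Set
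\[
W_l=-\frac1{p(1)}\sum_{lT\le n<(l+1)T}e_n.
\]
For $j=0$ take $P=1$, $T=2mR$ and $B=2m(R-r+1)$, with $m$ so large that $\mu'T+2k+2\le B$. For $j\ge1$ take an even $B\ge2^je_{\max}+2k+2$ and the Prouhet--Thue--Morse pattern
\[
P=\prod_{i=0}^{j-1}\big(1-z^{RB2^i}\big),\qquad T=RB2^j,\qquad t_{l,i}=lT+j+Ri.
\]
Then $p(1)\ge RB$, so $|W_l|\le2^je_{\max}$. In both cases Step~1 applies, and we assign the bits $\sum_{l,i}\sigma_{l,i}z^{t_{l,i}}P$.

For each $l$, the sequence
\[
e\,\mathbf 1_{[lT,(l+1)T)}+\sum_i\sigma_{l,i}z^{t_{l,i}}p-p(1)(E_l-E_{l-1})\delta_{lT}
\]
is supported in block $l$ and has sum zero. Hence it equals $\Delta b^{(l)}$ for a sequence $b^{(l)}$ supported in the same block. The new difference $q-w$ is therefore $\Delta^{j+1}e'$, where
\[
e'=\sum_l\Big(b^{(l)}+p(1)E_l\,\mathbf 1_{[lT,(l+1)T)}\Big).
\]
The sequence $e'$ is a local linear function of $(e,\sigma,E)$ with bounded coefficients, so $e\mapsto e'$ is a local channel by Step~1. After $r$ stages all bits are assigned, and Lemma~\ref{lem:expand} completes the proof.
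\end{proof}

It remains to produce a dither with prescribed cumulants. Put $\nu=k(k+1)$. For a symmetric array $c=(c(\mathbf n))$, indexed by the tuples of length at most $k$, define
\[
\|c\|=\sup_{\mathbf n}\,(1+\diam\mathbf n)^\nu\,|c(\mathbf n)|.
\]

\begin{lemma}\label{lem:real}
For every $\rho>0$ there are a constant $\Xi$ and a bounded, symmetric, i.i.d.\ sequence $\xi^0$ with the following property. For each symmetric array $c$ with $\|c\|\le\rho$, there is a random sequence $\xi$ with $\|\xi\|_\infty\le2^k\Xi$ and $\cum_\xi=\cum_{\xi^0}+c$.
\end{lemma}
\begin{proof}
Let $S\subset\Z$ with $1\le|S|\le k$. Adding a small polynomial of mean zero to the uniform density on $[-1,1]^S$ realizes every small perturbation of its moments of orders $1,\dots,k$. Moments and cumulants are polynomials in each other. So there is $\epsilon=\epsilon(k)>0$ such that every perturbation of these cumulants by at most $\epsilon$ is realized by a law on $[-1,1]^S$.

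Put $\Xi=\max(1,\rho/\epsilon)$ and $a_S=\Xi(1+\diam S)^{-k-1}$. Choose independent random vectors $X^S\in[-1,1]^S$ as follows. If the set of entries of a tuple $\mathbf n$ of length $j$ is exactly $S$, perturb the cumulant at $\mathbf n$ by $c(\mathbf n)/a_S^j$. Leave all other cumulants of order at most $k$ unchanged. These perturbations are at most $\rho/\Xi\le\epsilon$ in modulus. Set
\[
\xi_n=\sum_{S\ni n}a_SX^S_n.
\]
At most $(2d+1)^{k-1}$ of the sets containing $n$ have diameter $d$, so $\sum_{S\ni n}a_S\le2^k\Xi$. Cumulants add over independent summands, and each tuple is perturbed by exactly one $S$. Hence $\cum_\xi=\cum_{\xi^0}+c$, where $\xi^0$ is the same sum formed with uniform vectors.
\end{proof}

\begin{theorem}\label{thm:k}
Let $r>k(k+1)$. There are constants $C,\lambda_1$ and a bounded, symmetric, i.i.d.\ sequence $\xi^0$, all depending only on $k,r,\mu$, with the following property. For every $\lambda\ge\lambda_1$ and every $y\in[-\mu,\mu]^\Z$, there is a random $q\in\{-1,1\}^\Z$ such that the variables $T_\varphi(q-y)(t)$ have the same joint moments up to order $k$ as the variables $T_\varphi(\Delta^r\xi^0)(t)$. Moreover, $\|T_\varphi(q-y)\|_\infty\le C\|\varphi\|_1\lambda^{-r}$.
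\end{theorem}
\begin{proof}
Take the channel of Lemma~\ref{lem:cascade} with $\mu'=(1+\mu)/2$. Let $c^y$ be the array of its cumulants at the deterministic input $y$, and put $\rho=1+\sup_y\|c^y\|$. This number is finite. Take $\Xi$ and $\xi^0$ from Lemma~\ref{lem:real}. None of these choices depends on $\lambda$. Since $\Psi$ is a Schwartz function and $r>\nu$,
\[
\tau:=\sum_m(1+|m|)^\nu|\Delta^r\psi_m|=O(\lambda^{\nu-r})\longrightarrow0.
\]

For $\|c\|\le\rho$, let $\xi$ be as in Lemma~\ref{lem:real} and put $u=\Delta^r\psi*\xi$. For large $\lambda$ we have $\|u\|_\infty\le2^k\Xi\tau\le(1-\mu)/2$. We may therefore feed $w=y+u$ into the channel, using independent randomness. Then $q-y=\Delta^r(\psi*\xi+\eta)$, so by \eqref{eq:psi},
\begin{equation}\label{eq:gammak}
T_\varphi(q-y)=T_\varphi(\Delta^r\gamma),\qquad\gamma=\xi+\eta.
\end{equation}

Regard $\gamma$ as the output of a local channel with input $(\xi,u)$, whose constants are uniform in $y$, and apply Lemma~\ref{lem:expand}. The terms that contain no entry of $u$ are the ones that remain when $u$ is replaced by $0$. In that case $\eta$ is independent of $\xi$, so these terms add up to $\cum_\xi+c^y$. Thus
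\[
\cum_\gamma=\cum_{\xi^0}+c+c^y+Q(c),
\]
where the symmetric array $Q(c)$ collects the terms that contain $u$.

A joint cumulant of entries of $\xi$ and $u$ is obtained from $\cum_{\xi^0}+c$ by convolving with $\Delta^r\psi$ in each coordinate that belongs to $u$. Each such convolution multiplies the weighted supremum norm by at most $\tau$. By \eqref{eq:conn},
\[
(1+\diam\mathbf n)^\nu\le(1+2kL)^\nu\prod_i(1+\diam\mathbf m_i)^\nu.
\]
Every term of $Q(c)$ is a product of at most $k$ such cumulants, each affine in $c$, and at least one of them contains $u$. Hence, for $\tau\le1$ and $\|c\|,\|c'\|\le\rho$,
\[
\|Q(c)\|\le C_1\tau,\qquad\|Q(c)-Q(c')\|\le C_1\tau\|c-c'\|,
\]
with $C_1$ independent of $\lambda$ and $y$.

Once $C_1\tau<1$, the map $c\mapsto-c^y-Q(c)$ is a contraction of the ball $\|c\|\le\rho$. At its fixed point $\cum_\gamma=\cum_{\xi^0}$, so $\gamma$ and $\xi^0$ have the same joint moments up to order $k$. Both sequences are bounded, so \eqref{eq:gammak} gives the first claim. The error bound follows from \eqref{eq:gammak} and \eqref{eq:bern}.
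\end{proof}

This proves Theorem~\ref{thm:main}\,b).

\section{Conclusions and Future Work}
We have shown that a single-loop $1$-bit $\Sigma\Delta$ scheme of any order can be stable and free of distortion, idle tones and in-band noise modulation, at every amplitude below full scale. The overload identified by Lipshitz and Vanderkooy is thus a limitation of the classical dithers. Two things do remain impossible with one bit: an error power that is constant over the full band, and an in-band error whose entire law is independent of the signal. Any finite number of in-band moments can be made independent of it.

Our results establish existence, and the constants are far from practical. The dither of Remark~\ref{rem:simple} is easy to generate. The matrix $A$ in Theorem~\ref{thm:two}, however, depends on the past input and is defined through expectations, and we make no claim that it can be computed cheaply. We do not know whether in-band noise modulation can be removed by a dither that is independent of the input.

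The scheme of Theorem~\ref{thm:k} uses the whole input, so it remains to decide whether a causal single loop can be $k$-transparent for $k\ge3$. Finally, the largest attainable $k$ is finite for each $\lambda$ and tends to infinity with $\lambda$. Its rate of growth is open.

\begin{thebibliography}{99}
\bibitem{Bennett} W.~R. Bennett, Spectra of quantized signals, \emph{Bell Syst. Tech. J.} 27 (1948).
\bibitem{SchreierTemes} R. Schreier and G.~C. Temes, \emph{Understanding Delta-Sigma Data Converters}, Wiley--IEEE Press, 2005.
\bibitem{GrayStockham} R.~M. Gray and T.~G. Stockham, Dithered quantizers, \emph{IEEE Trans. Inform. Theory} 39 (1993).
\bibitem{WLVW} R.~A. Wannamaker, S.~P. Lipshitz, J. Vanderkooy and J.~N. Wright, A theory of nonsubtractive dither, \emph{IEEE Trans. Signal Process.} 48 (2000).
\bibitem{LWV} S.~P. Lipshitz, R.~A. Wannamaker and J. Vanderkooy, Dithered noise shapers and recursive digital filters, 94th AES Convention, 1993.
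\bibitem{Inose} H. Inose, Y. Yasuda and J. Murakami, A telemetering system by code modulation: $\Delta$-$\Sigma$ modulation, \emph{IRE Trans. Space Electron. Telemetry} 8 (1962).
\bibitem{LV} S.~P. Lipshitz and J. Vanderkooy, Why 1-bit sigma-delta conversion is unsuitable for high-quality applications, 110th AES Convention, 2001.
\bibitem{Angus} J.~A.~S. Angus, Achieving effective dither in delta-sigma modulation systems, 110th AES Convention, 2001.
\bibitem{ReefmanNuijten} D. Reefman and P. Nuijten, Why Direct Stream Digital is the best choice as a digital audio format, 110th AES Convention, 2001.
\bibitem{ChouGray} W. Chou and R.~M. Gray, Dithering and its effects on sigma-delta and multistage sigma-delta modulation, \emph{IEEE Trans. Inform. Theory} 37 (1991).
\bibitem{Galton} I. Galton, Granular quantization noise in a class of delta-sigma modulators, \emph{IEEE Trans. Inform. Theory} 40 (1994).
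\bibitem{DD} I. Daubechies and R. DeVore, Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order, \emph{Ann. of Math.} 158 (2003).
\bibitem{Gunturk} C.~S. G\"unt\"urk, One-bit sigma-delta quantization with exponential accuracy, \emph{Comm. Pure Appl. Math.} 56 (2003).
\bibitem{DGK} P. Deift, C.~S. G\"unt\"urk and F. Krahmer, An optimal family of exponentially accurate one-bit sigma-delta quantization schemes, \emph{Comm. Pure Appl. Math.} 64 (2011).
\bibitem{Norsworthy} S.~R. Norsworthy, Dynamic dithering of delta-sigma modulators, 99th AES Convention, 1995.
\bibitem{ReissSandler} J. Reiss and M. Sandler, Dither and noise modulation in sigma delta modulators, 115th AES Convention, 2003.
\bibitem{Lokken} I. L\o kken, A. Vinje and T. S\ae ther, Noise power modulation in dithered and undithered high-order sigma-delta modulators, \emph{J. Audio Eng. Soc.} 54 (2006).
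\bibitem{Anastassiou} D. Anastassiou, Error diffusion coding for A/D conversion, \emph{IEEE Trans. Circuits Syst.} 36 (1989).
\bibitem{SchreierSnelgrove} R. Schreier and M. Snelgrove, Stability in a general $\Sigma\Delta$ modulator, \emph{Proc. ICASSP}, 1991.
\bibitem{KW} F. Krahmer and R. Ward, Lower bounds for the error decay incurred by coarse quantization schemes, \emph{Appl. Comput. Harmon. Anal.} 32 (2012).
\bibitem{Szego} G. Szeg\H o, \"Uber Potenzreihen mit endlich vielen verschiedenen Koeffizienten, \emph{Sitzungsber. Preuss. Akad. Wiss.} (1922).
\bibitem{Helson} H. Helson, On a theorem of Szeg\H o, \emph{Proc. Amer. Math. Soc.} 6 (1955).
\bibitem{Schuchman} L. Schuchman, Dither signals and their effect on quantization noise, \emph{IEEE Trans. Commun. Technol.} 12 (1964).
\bibitem{Brillinger} D.~R. Brillinger, The calculation of cumulants via conditioning, \emph{Ann. Inst. Statist. Math.} 21 (1969).
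\bibitem{LS} V.~P. Leonov and A.~N. Shiryaev, On a method of calculation of semi-invariants, \emph{Theory Probab. Appl.} 4 (1959).
\end{thebibliography}
\end{document}
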